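\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\a}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\th}{\theta}
\renewcommand{\O}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathscr S}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal boundary exponents]{Optimal boundary H\"older exponents for nonlocal Schr\"odinger equations with rough stable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

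\begin{abstract}
We determine the optimal H\"older exponent of $u/d^s$ for Dirichlet problems driven by symmetric $2s$-stable operators with rough spectral measures, $d$ being the distance to the boundary. In $C^{1,\g}$ domains, $\g\le1$, it is $\min\{\g,\frac{(1+2s)\g}{1+\g}\}$ for bounded spectral densities and $\min\{\g,\frac{2s\g}{1+\g}\}$ for arbitrary nondegenerate spectral measures. In smooth domains it is $s+\frac12$ and $s$, respectively. We decide when the endpoint is attained, apart from the value $1$, and we characterize the right hand sides for which $u/d^s\in C^\a$. The estimates extend to Schr\"odinger operators with potentials in all subcritical Morrey spaces. The proofs combine estimates along nearly tangent lines with a blow-up argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $s\in(0,1)$, and let $\O\subset\R^N$ be a bounded open set of class $C^{1,\g}$ with $\g\in(0,2)$. For $\g>1$ this means $C^{2,\g-1}$. We put $d(x)=\operatorname{dist}(x,\O^c)$ and study the H\"older regularity of $u/d^s$, where
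\begin{equation}\label{eq:main}
Lu+Vu=f\quad\text{in }\O\qquad\text{and}\qquad u=0\quad\text{in }\O^c .
\end{equation}
Equations are understood in the sense of distributions. The operator is
\[
L=L_\mu=\int_{S^{N-1}}D_\th\,d\mu(\th),\qquad
D_\th\vp(x)=\frac12\int_\R\frac{2\vp(x)-\vp(x+t\th)-\vp(x-t\th)}{|t|^{1+2s}}\,dt .
\]
For $m\in[0,1]$, let $\sS_m=\sS_m(\lambda,\Lambda)$ be the class of nonnegative measures $\mu$ such that
\begin{equation}\label{eq:class}
\inf_{|\xi|=1}\int_{S^{N-1}}|\xi\cdot\th|^{2s}d\mu(\th)\ge\lambda>0,\qquad \mu(E)\le\Lambda|E|^m\quad\text{for all Borel }E\subset S^{N-1},
\end{equation}
with $0^0=1$. Thus $m=0$ gives all nondegenerate symmetric stable operators, $m=1-1/p$ allows densities in $L^p$, and $m=1$ means that the density is bounded. The last case contains the anisotropic fractional Laplacians $(-\Delta)^s_a$, whose density $a$ is measurable and lies between two positive constants.

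For $\beta\in[0,2s)$, the Morrey space $\cM_\beta$ consists of the functions with
\[
\|f\|_{\cM_\beta}=\sup_{x\in\R^N,\ 0<r<1}r^{\beta-N}\int_{B_r(x)}|f|<\infty .
\]
Our starting point is the theorem of Fall \cite[Theorem 1.1]{Fall}: if $L=(-\Delta)^s_a$ and $f,V\in\cM_\beta$ with $0<\beta<s$, then $u/d^s\in C^{\min(\g,s-\beta)}$. It extends results of Ros-Oton and Serra \cite{RS1,RS3} for bounded data. Kernels depending on $x$ are treated in \cite{Fall} and later in \cite{KW,BKK}; the exponent for $u/d^s$ in \cite{KW} is again below $s$. For the interior estimates with Morrey data, see also \cite{TU}.

For general stable operators, $C^{1,1}$ domains and $f\in L^\infty$, Ros-Oton and Serra \cite[Theorem 1.2]{RS2} proved that $u/d^s\in C^{s-\e}$ for all $\e>0$. They found a smooth domain in which $L(d^s)$ is unbounded, and for this reason they did not expect $u/d^s\in C^s$, even for smooth data. In $C^{1,\g}$ domains, H\"older continuity of the quotient with some exponent is known \cite{DRSV,FR}. Grube and Ros-Oton \cite{GR} recently proved $u\in C^s$ for a still wider class of operators. To our knowledge, exponents above $s$ for $u/d^s$ have been obtained only for kernels that are regular on the sphere, by Grubb \cite{G1,G2}, Ros-Oton and Serra \cite{RS4}, and Abatangelo and Ros-Oton \cite{AR}.

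Here we find the exact range of exponents for rough kernels. Set
\[
\a_*=\frac{(2s+m)\g}{1+\g}\quad\text{if }\g\le1,\qquad\qquad \a_*=s+\frac m2\quad\text{if }\g\ge1 .
\]
We call $\a>0$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\a\ne1,\qquad \a\le\min\{\g,\a_*\},\qquad\text{and}\qquad \a<\g\ \text{ in case }\g=2s+m-1 .
\end{equation}
For $\a>1$ we write $C^\a=C^{1,\a-1}$, and in the quotient $u/d^s$ we then smooth $d$ away from $\partial\O$.

We also describe the data exactly. Let $\cT_r(x)$ be the set of $\vp\in C_c^\infty(B_r(x))$ with $|\nabla^i\vp|\le r^{-N-i}$ for $i=0,1,2$, and let $\cT^0_r(x)$ be its subset of functions with zero integral. For a distribution $f$ in $\O$, let $\|f\|_{\cY^\a(\O)}$ be the least $M$ such that, whenever $x\in\O$ and $0<r\le d(x)/2$,
\begin{equation}\label{eq:Y}
|\langle f,\vp\rangle|\le M d(x)^sr^{-2s}\quad\text{for }\vp\in\cT_r(x),\qquad
|\langle f,\vp\rangle|\le M d(x)^sr^{\a-2s}\quad\text{for }\vp\in\cT^0_r(x).
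\end{equation}
The space $\cY^\a$ does not depend on $L$. Directly from \eqref{eq:Y}, we have the continuous inclusions
\begin{equation}\label{eq:incl}
\cM_{s-\a}\subset\cY^\a\ \ (\a\le s),\qquad d^s\cM_{2s-\a}\subset\cY^\a\ \ (\a\le2s),\qquad C^{\a-s}(\ov\O)\subset\cY^\a\ \ (s<\a<1+s).
\end{equation}

\begin{theorem}\label{th:iso}
Let $\mu\in\sS_m$ and let $\a$ be admissible. Then $g\mapsto L(d^sg)$ is an isomorphism from $C^\a(\ov\O)$ onto $\cY^\a(\O)$. For every $f\in\cY^\a(\O)$, problem \eqref{eq:main} with $V=0$ has a unique solution $u\in C(\R^N)$, and
\[
C^{-1}\|f\|_{\cY^\a(\O)}\le\|u/d^s\|_{C^\a(\ov\O)}\le C\|f\|_{\cY^\a(\O)} .
\]
If also $f\in L^1(\O)$, then $\|u\|_{H^s(\R^N)}\le C(\|f\|_{L^1}+\|f\|_{\cY^\a})$. The constant $C$ depends only on $N,s,m,\lambda,\Lambda,\g,\a$ and $\O$.
\end{theorem}

The restrictions on $\a$ are necessary, even for constant data.

\begin{theorem}\label{th:sharp}
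Suppose that $\a\neq1$ is positive and not admissible. Then there are a bounded $C^{1,\g}$ open set $\O$ and a measure $\mu\ge d\th$ satisfying \eqref{eq:class} such that the solution of $Lu=1$ in $\O$, $u=0$ in $\O^c$, has $u/d^s\notin C^\a(\ov\O)$. If $\a>s+m/2$, the set $\O$ can be taken of class $C^\infty$.
\end{theorem}

When $m=1$, the operators in Theorem \ref{th:sharp} are of the form $(-\Delta)^s_a$. For this class, the optimal exponent in smooth domains is therefore $s+\frac12$, and it is attained if $s\ne\frac12$. When $m=0$ and $\g=1$, Theorem \ref{th:iso} gives $u/d^s\in C^s(\ov\O)$ for all $f\in L^\infty$ and all stable operators, contrary to the expectation in \cite{RS2}. There is no conflict with the example given there, because $\cY^s$ contains unbounded functions such as $\log d$.

We now add the potential.

\begin{theorem}\label{th:schr}
Let $\mu\in\sS_m$, let $\a\le2s$ be admissible, $V\in\cM_{2s-\a}$ and $f\in\cY^\a(\O)\cap L^1(\O)$. If $u\in H^s(\R^N)$ solves \eqref{eq:main}, then
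\[
\|u/d^s\|_{C^\a(\ov\O)}\le C\left(\|u\|_{L^2(\O)}+\|f\|_{\cY^\a(\O)}\right),
\]
where $C$ depends on $\|V\|_{\cM_{2s-\a}}$ and on the quantities in Theorem \ref{th:iso}.
\end{theorem}

Thus $V$ may lie in any $\cM_\beta$ with $\beta<2s$. The condition $\a\le 2s$ is natural: $d^s\notin\cY^\a$ for $\a>2s$, so already $V\equiv1$ is an obstruction (compare \cite{G3}). For $\a\le s$ we have a local version. Below, $\|u\|_{\mathcal L^1_s}=\int|u|(1+|x|)^{-N-2s}dx$.

\begin{corollary}\label{cor:loc}
Let $0\in\partial\O$ and $\mu\in\sS_m$. Let $\a\le s$ be admissible, $V\in\cM_{2s-\a}$ and $f\in\cM_{s-\a}$. Suppose that $u\in H^s(B_1)\cap L^\infty(\R^N)$ solves $Lu+Vu=f$ in $\O\cap B_1$ and vanishes in $B_1\setminus\O$. Then
\[
\|u/d^s\|_{C^\a(\ov\O\cap B_{1/4})}\le C\left(\|u\|_{L^\infty(\R^N)}+\|f\|_{\cM_{s-\a}}\right).
\]
If $L=(-\Delta)^s_a$, it suffices that $u\in H^s(B_1)\cap\mathcal L^1_s$. The estimate then holds in a smaller ball, with $\|u\|_{L^2(B_1)}+\|u\|_{\mathcal L^1_s}$ in place of $\|u\|_{L^\infty}$.
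\end{corollary}

For $m=1$ every $\a\le\min(\g,s)$ is admissible, so Corollary \ref{cor:loc} contains \cite[Theorem 1.1(ii)]{Fall} for $N\geq2$. We do not treat the exponent $\a=1$ or kernels depending on $x$.

The number $\a_*$ comes from nearly tangent lines. Put $q=\min(1+\g,2)$, so that $\a_*=(2s+m)(1-1/q)$. A line through a point at distance $h$ from $\partial\O$, with slope less than $h^{1-1/q}$, feels the bending of $\partial\O$ after a length $h^{1/q}$. Such directions may carry mass $h^{m(1-1/q)}$, and they then contribute $h^{s-2s/q+m(1-1/q)}=h^{\a_*-s}$ to $L(d^s)$. That tangent lines limit regularity was observed in \cite{RV,RS2}. The main new step is a sharp estimate of their effect on the oscillation of $L(d^s)$. Given this estimate, we use a blow-up argument in the manner of Simon \cite{Simon} and of \cite{RS2,Fall}. The limiting equation holds only modulo constants, as in \cite{DSV}.

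Section \ref{s:prel} contains preliminaries. In Section \ref{s:forward} we show that $L$ maps $d^sC^\a$ into $\cY^\a$, and in Section \ref{s:apriori} we prove the reverse estimate. The main results are proved in Section \ref{s:proofs}, and the Liouville theorem that we need is in Section \ref{s:liou}.

\section{Notations and preliminary results}\label{s:prel}

For $\a\in(0,2)\setminus\{1\}$ we put $j=\lfloor\a\rfloor$ and denote by $[g]_{\a;U}$ the $C^{\a-j}(U)$ seminorm of $\nabla^jg$. Taylor polynomials of $C^\a$ functions have degree $j$. We write $D_\th^R$ and $L^R$ for the operators in which the integral is restricted to $|t|\le R$, and $D$, $D^R$ for their one-dimensional versions. The function $t_+^p$ equals $t^p$ for $t>0$ and $0$ otherwise. We recall the classical identities
\begin{equation}\label{eq:1D}
Dt_+^s=Dt_+^{s-1}=0\ \text{ on }(0,\infty),\qquad D(R^2-t^2)_+^s=c_s>0\ \text{ on }(-R,R).
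\end{equation}
The symbol of $L$ is comparable to $|\xi|^{2s}$. The class $\sS_m$ is rotation invariant and weak-star compact. If $\mu_k\to\mu$ and $\vp\in C_c^\infty$, then $L_{\mu_k}^R\vp\to L_\mu^R\vp$ boundedly and pointwise, for each $R\le\infty$.

\begin{lemma}\label{lem:max}
Let $U$ be bounded and open. If $u\in C_c(\R^N)$ satisfies $Lu\le0$ in $U$ and $u\le0$ in $U^c$, then $u\le0$.
\end{lemma}

\begin{proof}
Otherwise, for small $\e$, the mollification $u_\e$ has a positive maximum at a point $x$ with $\operatorname{dist}(x,U^c)>\e$. Then $Lu_\e(x)\le0$, whereas $D_\th u_\e(x)>0$ for every $\th$.
\end{proof}

\subsection{Defining functions}
Let $\cR(A)$ be the set of functions $\rho$ with
\[
\|\rho\|_{C^{1,\g}(\R^N)}\le A,\qquad |\rho|+|\nabla\rho|\ge1/A,\qquad \{\rho>0\}\subset B_A .
\]
Every bounded $C^{1,\g}$ open set has the form $\O=\{\rho>0\}$ for such a $\rho$. Conversely, the sets $\{\rho>0\}$ are $C^{1,\g}$ uniformly in $\rho\in\cR(A)$. In particular, with constants depending only on $N,\g,\a$ and $A$:
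\begin{itemize}
\item $\rho\asymp d$ in $\O$;
\item $|\{|\rho|\le\sigma\}\cap B_T(x)|\le C\sigma T^{N-1}$ for $\sigma>0$ and $T\le6A$;
\item each $g\in C^\a(\ov\O)$ has an extension to $\R^N$ of comparable norm, with which we identify it.
\end{itemize}
If $\a\le\g$, then $d/\rho\in C^\a(\ov\O)$. For $\a>1$ this holds because $d$ is $C^{1,\g}$ near $\partial\O$. For $\a<1$, Taylor expansion at a nearest boundary point gives $|\rho\nabla d-d\nabla\rho|\le Cd^q$ a.e., hence $|\nabla(d/\rho)|\le Cd^{q-2}$. We may therefore work with $u/\rho^s$ instead of $u/d^s$. In Sections \ref{s:prel}--\ref{s:apriori}, constants are uniform in $\rho\in\cR(A)$ and $\mu\in\sS_m$.

\subsection{Oscillation of tails}
Let $\nu_T$ be the measure $T^{-1}dt\,d\mu(\th)$ on $\{T<|t|\le2T\}\times S^{N-1}$. Given a ball $B_r(x_0)$ and points $x,x'$ in it, we write
\[
\delta w=w(x+t\th)-w(x'+t\th),\qquad \omega_T(w)=T^{-2s}\sup_{x,x'\in B_r(x_0)}\int|\delta w|\,d\nu_T .
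\]
A sum $\sum_{T\ge R}$ runs over $T=R,2R,4R,\dots$

\begin{lemma}\label{lem:split}
Let $\vp\in\cT_r^0(x_0)$, $w\in L^1_{loc}$ and $0<R<R'<\infty$. Then
\begin{equation}\label{eq:far}
\Big|\int w\,(L^{R'}-L^R)\vp\Big|\le CR^{-2s}\osc_{B_r(x_0)}w+C\sum_{T\ge R}\omega_T(w).
\end{equation}
If $\a<1+2s$, then also
\begin{equation}\label{eq:near}
\Big|\int w\,L^R\vp\Big|\le Cr^{\a-2s}[w]_{\a;B_{r+R}(x_0)} .
\end{equation}
\end{lemma}

\begin{proof}
The operator $L^{R'}-L^R$ is symmetric, so the integral in \eqref{eq:far} is $\int F\vp$ with
\[
F(x)=\int_{S^{N-1}}\int_{R<|t|\le R'}(w(x)-w(x+t\th))|t|^{-1-2s}dt\,d\mu .
\]
Since $\vp$ has zero integral, $|\int F\vp|\le C\osc_{B_r(x_0)}F$, which gives \eqref{eq:far}.

For \eqref{eq:near}, extend $w$ to $\R^N$ with comparable seminorm, which we normalize to be $1$. Subtract its Taylor polynomial at $x_0$, which $L^R$ annihilates. The function $L^{\min(r,R)}\vp$ is supported in $B_{2r}(x_0)$, where $|w|\le Cr^\a$, and its $L^1$ norm is at most $Cr^{-2s}$. For the rest use \eqref{eq:far} and $\omega_T(w)\le Cr^{\min(\a,1)}T^{(\a-1)_+-2s}$ for $T\ge r$.
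\end{proof}

Call $k\in[0,1]$ \emph{allowed} if $k\le s$ or $k<s+m$. In particular $k=m$ is allowed.

\begin{lemma}\label{lem:thin}
Let $\psi$ be affine with $\frac1{2A}\le|\nabla\psi|\le A$, or let $\psi=\rho$ and $T\le3A$. Evaluating $\psi$ at $x+t\th$, we have for $\sigma>0$
\begin{equation}\label{eq:thin}
\begin{aligned}
\int_{\{|\psi|\le\sigma\}}|\psi|^{-p}d\nu_T&\le C\sigma^{-p}(\sigma/T)^m&&\text{if $p=0$ or $0<p<m$},\\
\int_{\{|\psi|\ge\sigma\}}|\psi|^{-p}d\nu_T&\le C\sigma^{-p}(\sigma/T)^m&&\text{if $p>m$}.
\end{aligned}
\end{equation}
Let $k$ be allowed. If $|\psi(x+t\th)|$ and $|\psi(x'+t\th)|$ are at most $\sigma$ on a set $\Sigma$, then
\begin{equation}\label{eq:band}
\int_\Sigma|\delta(\psi_+^s)|\,d\nu_T\le Cr^k\sigma^{s-k}(\sigma/T)^m .
\end{equation}
If $r\le2T$ and $|\psi(x_0)|\le Ch$, then
\begin{equation}\label{eq:all}
\int|\delta(\psi_+^s)|\,d\nu_T\le Cr^kT^{-k}(h+T)^s .
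\end{equation}
\end{lemma}

\begin{proof}
Let $E_t=\{\th:|\psi(x+t\th)|\le\sigma\}$. Polar coordinates give $\int_{T<|t|\le2T}|E_t|\,dt\le C\sigma$. By \eqref{eq:class} and Jensen's inequality, $\nu_T\{|\psi|\le\sigma\}\le C(\sigma/T)^m$. Summing over dyadic levels of $|\psi|$ yields \eqref{eq:thin}.

Next we use $|a_+^s-b_+^s|\le C|a-b|^k(|a|+|b|)^{s-k}$. For $k\le s$ this gives \eqref{eq:band} and \eqref{eq:all} at once. For $k>s$ it gives $|\delta(\psi^s_+)|\le Cr^k|\psi(x+t\th)|^{s-k}$, and we apply \eqref{eq:thin} with $p=k-s<m$. For \eqref{eq:all} we take $\sigma=T$, and bound $|\psi|^{s-k}$ by $T^{s-k}$ where $|\psi|>T$.
\end{proof}

If $x_0\in\ov\O$, $r\le A$ and $T>3A$, then $\delta(\rho_+^s)=0$. Hence \eqref{eq:all} holds for $\rho$ without the restriction $T\le 3A$.

\section{The action of $L$ on $d^sC^\a$}\label{s:forward}

Throughout this section $h=d(x_0)$. We use the allowed exponent
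\[
\kappa=\min\{\a,1,s+m/2\}.
\]
The inequality $\a<s+\kappa$ holds for all $\a\le s+m/2$, and also for $\a$ slightly above $s+m/2$. For admissible $\a$ we have $\kappa=\min(\a,1)$.

\subsection{The Taylor remainder and the flat models}

\begin{lemma}\label{lem:rem}
Assume $\a<s+\kappa$. Let $x_0\in\ov\O$, and let $G$ satisfy $[G]_{\a;\R^N}\le1$ and have zero Taylor polynomial at $x_0$. Then, for $r\le A$, $\vp\in\cT^0_r(x_0)$ and $R\ge r$,
\begin{align}
\Big|\int\rho_+^sG\,(L-L^R)\vp\Big|&\le C(r/R)^{s+\kappa-\a}(h+r)^sr^{\a-2s},\label{eq:rem1}\\
\Big|\int\rho_+^sG\,L\vp\Big|&\le C(h+r)^sr^{\a-2s}.\label{eq:rem2}
\end{align}
\end{lemma}

\begin{proof}
Let $W=\rho_+^sG$ and $T\ge r$. At the points involved in $\omega_T$ we have $|G|\le CT^\a$, $|\delta G|\le Cr^\kappa T^{\a-\kappa}$ and $\rho_+\le C(h+T)$. By \eqref{eq:all},
\[
\omega_T(W)\le Cr^\kappa T^{\a-\kappa-2s}(h+T)^s\le C(r/T)^{s+\kappa-\a}(h+r)^sr^{\a-2s}.
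\]
Moreover $|W|\le C(h+r)^sr^\a$ on $B_{2r}(x_0)$. Now \eqref{eq:rem1} follows from \eqref{eq:far}. To get \eqref{eq:rem2}, take $R=r$ and use $\|L^r\vp\|_{L^1}\le Cr^{-2s}$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $\ell$ be a nonconstant affine function and let $\vp\in C_c^\infty(\{\ell>0\})$ have zero integral. Then $\int M\,L^R\vp\to0$ as $R\to\infty$ in each of the following cases:
\begin{enumerate}
\item[(i)] $M=\ell_+^s$;
\item[(ii)] $M=\ell_+^sP$, where $P$ is affine and $2s+m\ge2$;
\item[(iii)] $M=\ell_+^{s-1}Q$, where $Q$ is a quadratic form in $y-x_0$ and $2s+m>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (i) follows from \eqref{eq:1D}. In the other cases $s+m>1$, so that $k=1$ is allowed. We first check that $\sum_T\omega_T(M)$ converges at infinity. In case (ii), \eqref{eq:all} gives $\omega_T(M)\le CrT^{-s}$ for large $T$.

In case (iii), let $h$ be any number with $r\le h\le4T$ and $|\ell(x_0)|\le Ch$, and take $C_1$ large. Where $|\ell(x_0+t\th)|\le C_1h$ we use $|M|\le CT^2|\ell|^{s-1}$, and elsewhere we use $|\nabla M|\le CT^2|\ell|^{s-2}$. Since $1-s<m<2-s$, \eqref{eq:thin} gives
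\begin{equation}\label{eq:Q}
\omega_T(\ell_+^{s-1}Q)\le Ch^{s+m-1}T^{2-2s-m}.
\end{equation}

By dominated convergence, it now suffices to show that $\int MD_\th^R\vp\to0$ for $\mu$-a.e.\ $\th$. As $m>0$, we may assume $\th\cdot\nabla\ell\ne0$. Then
\[
M=c_0\ell_+^{s-1}+c_1\ell_+^s+c_2\ell_+^{s+1},
\]
where $c_0,c_1$ are polynomials that are constant along lines parallel to $\th$, and $c_2$ is a number. By \eqref{eq:1D}, $D_\th^R$ of the first two terms tends to $0$ locally uniformly in $\{\ell>0\}$. So does the gradient of $D_\th^R\ell_+^{s+1}$. This is enough because $\int\vp=0$.
\end{proof}

\subsection{Nearly tangent lines}
Suppose that $h\le h_0$, with $h_0=h_0(N,\g,A)$ small, and that $r\le h/2$. Let $\ell$ be the first order Taylor polynomial of $\rho$ at $x_0$, and put
\[
e=\rho-\ell,\qquad E=\rho_+^s-\ell_+^s .
\]
Then $|\nabla\ell|\ge\frac1{2A}$, and $\ell\asymp\rho\asymp h$ on $B_{3h/4}(x_0)$. Also $|\nabla^ie(y)|\le C|y-x_0|^{q-i}$ for $i=0,1$. Distinguishing $|e|\le|\ell|/2$ from $|e|>|\ell|/2$, we see that for $1\le p\le2$
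\begin{equation}\label{eq:taylor}
|E|\le C|e||\ell|^{s-1},\qquad |E-s\ell_+^{s-1}e|\le C|e|^p|\ell|^{s-p}.
\end{equation}

\begin{lemma}\label{lem:E}
Let $k$ be allowed and $T\ge h/4$. Then
\begin{equation}\label{eq:E}
\omega_T(E)\le C\begin{cases}
h^{s+m}T^{-2s-m}\min\{T^q/h,\,(r/h)^m\}&\text{if }T^q\le h,\\
r^kT^{q(\a_*-s-k)}&\text{if }h^{1/q}<T\le3A,\\
r^kT^{-s-k}&\text{if }T>3A.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The last line is \eqref{eq:all} for $\ell$. For $T\le3A$, set
\begin{equation}\label{eq:Sigma}
\sigma=C_1\max\{h,T^q\},\qquad\Sigma=\{(t,\th):|\ell(x_0+t\th)|\le\sigma\},
\end{equation}
with $C_1$ large, and consider points $y\in B_r(x_0)+t\th$.

Outside $\Sigma$ we have $|\ell(y)|\asymp|\ell(x_0+t\th)|\le CT$ and $|e(y)|\le|\ell(y)|/2$. Hence $|\nabla E|\le CT^q|\ell|^{s-2}$ there, and \eqref{eq:thin} gives
\begin{equation}\label{eq:out}
\int_{\Sigma^c}|\delta E|\,d\nu_T\le CrT^q\sigma^{s-2}(\sigma/T)^m .
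\end{equation}
On $\Sigma$ we have $|\ell(y)|+|\rho(y)|\le C\sigma$. Applying \eqref{eq:band} to $\ell$ and to $\rho$,
\begin{equation}\label{eq:in}
\int_{\Sigma}|\delta E|\,d\nu_T\le Cr^k\sigma^{s-k}(\sigma/T)^m .
\end{equation}
If $T^q>h$, then $\sigma=C_1T^q\ge r$. These two bounds give the second line of \eqref{eq:E}, since
\[
q(s-k)+(q-1)m-2s=q(\a_*-s-k).
\]

Now let $T^q\le h$. On $\Sigma$ we have $|\th\cdot\nabla\ell|\le Ch/T$, and these directions have $\mu$-measure at most $C(h/T)^m$. The average of $|\cdot|^{s-1}$ over any interval centered at $\ell(x)$ is at most $C\ell(x)^{s-1}\le Ch^{s-1}$. By \eqref{eq:taylor}, it follows that
\[
\int_\Sigma|E(x+t\th)|\,d\nu_T\le CT^qh^{s-1}(h/T)^m\qquad\text{for }x\in B_r(x_0).
\]
Together with \eqref{eq:out} and with \eqref{eq:in} for $k=m$, this proves the first line.
\end{proof}

\begin{lemma}\label{lem:P1}
Assume $\g\ge1$, $2s+m\ge2$ and $1<\a<2$. Let $P_1$ be affine, with $P_1(x_0)=0$ and $|\nabla P_1|\le1$. Then for $\vp\in\cT_r^0(x_0)$,
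\[
\Big|\int\rho_+^sP_1\,L\vp\Big|\le Ch^{s+2-\a}r^{\a-2s}+Ch^{(1+m)/2}|\log h| .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:model}(ii), the integral equals $\lim_{R\to\infty}\int wL^R\vp$ with $w=P_1E$. We split the operator at $|t|=h/4$ and use Lemma \ref{lem:split}. On $B_{3h/4}(x_0)$ we have $|\nabla^iw|\le Ch^{s+2-i}$ for $i\le2$. So \eqref{eq:near} and the oscillation term in \eqref{eq:far} contribute at most $Ch^{s+2-\a}r^{\a-2s}+Ch^{2-s}$.

For $h/4\le T\le3A$ we have $|P_1|\le CT$ and $|E|\le|e|^s\le CT^{2s}$. Thus $\omega_T(w)\le CT\omega_T(E)+Ch$. By \eqref{eq:E} with $q=2$ and $k=1$, the quantity $T\omega_T(E)$ is at most $Ch^{s+m-1}T^{3-2s-m}$ if $T^2\le h$, and at most $ChT^{m-1}$ otherwise. Both bounds are $O(h^{(1+m)/2})$, and there are $O(|\log h|)$ such values of $T$. For $T>3A$, \eqref{eq:all} gives $\omega_T(w)\le ChT^{-s}$.
\end{proof}

\begin{proposition}\label{prop:barrier}
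Let $\a$ be admissible, and let $P$ be a polynomial of degree at most $j$ with coefficients bounded by $1$. For $x_0\in\O$, $r\le h/2$ and $\vp\in\cT^0_r(x_0)$,
\[
\Big|\int\rho_+^sP\,L\vp\Big|\le Ch^sr^{\a-2s}.
\]
\end{proposition}

\begin{proof}
We always split the operator at $|t|=h/4$ and apply Lemma \ref{lem:split}. If $h\ge h_0$, that lemma and \eqref{eq:all} give the bound $C(r^{\a-2s}+r^\kappa)$, which suffices. So let $h\le h_0$. The last two lines of \eqref{eq:E} with $k=\kappa$, together with $\a\le\a_*$ and $\a<s+\kappa$, yield
\begin{equation}\label{eq:large}
\sum_{T^q>h}\omega_T(E)\le Cr^\kappa h^{\a-s-\kappa}\le Ch^sr^{\a-2s}.
\end{equation}

\noindent\textbf{Step 1:} $\a<1$. We may take $P=1$. By Lemma \ref{lem:model}(i) we may replace $\rho_+^s$ by $E$. On $B_{3h/4}(x_0)$ we have $|\nabla E|\le Ch^{s+q-2}\le Ch^{s+\a-1}$. This controls \eqref{eq:near} and the oscillation term in \eqref{eq:far}. It remains to estimate the sum $S$ of the $\omega_T(E)$ over $h/4\le T\le h^{1/q}$. By \eqref{eq:E},
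\[
S\le Ch^{s+m-1}\sum_{h/4\le T\le h^{1/q}}T^{q-2s-m}\le C\begin{cases}
h^{q-1-s}&\text{if }q<2s+m,\\
h^{q-1-s}|\log h|&\text{if }q=2s+m,\\
h^{\a_*-s}&\text{if }q>2s+m.
\end{cases}
\]
By \eqref{eq:adm}, $S\le Ch^{\a-s}$ in each case. This is enough if $\a\le2s$.

If $\a>2s$, then $q\ge1+\a>2s+m$. We keep the minimum in \eqref{eq:E}, and sum the geometric series on both sides of $T^q=h(r/h)^m$. This gives
\[
S\le Ch^{\a_*-s}(r/h)^b,\qquad b=m\Big(1-\frac{2s+m}q\Big).
\]
Since $b-(\a_*-2s)=(1-m)(2s+m)/q\ge0$, we obtain $S\le Ch^{\a-s}(r/h)^{\a-2s}$, as required.

\smallskip
\noindent\textbf{Step 2:} $\a>1$. Now $q=2$ and $2s+m\ge2\a>2$. In particular $\a<2s$, so that a bound $Ch^{\a-s}$ is always acceptable. Since $\a-s\le m/2$, Lemma \ref{lem:P1} takes care of $P-P(x_0)$, and we may again take $P=1$.

Let $Q$ be the quadratic term in the Taylor expansion of $\rho$ at $x_0$. As $\a\le\g$, we have $|\nabla^i(e-Q)|\le C|y-x_0|^{1+\a-i}$ for $i\le2$ and $|y-x_0|\le3$. By Lemma \ref{lem:model} we may replace $\rho^s_+$ by
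\[
w=E-s\ell_+^{s-1}Q=(E-s\ell_+^{s-1}e)+s\ell_+^{s-1}(e-Q).
\]
On $B_{3h/4}(x_0)$ we have $|\nabla^iw|\le Ch^{s+\a-i}$ for $i\le2$. This controls \eqref{eq:near} and the oscillation term. By \eqref{eq:large} and \eqref{eq:Q},
\[
\sum_{T^2>h}\omega_T(w)\le Ch^sr^{\a-2s}+Ch^{m/2}.
\]
For $T^2\le h$, take $\Sigma$ as in \eqref{eq:Sigma} and $p=s+3m/4\in(1,2)$. By \eqref{eq:taylor} and by differentiation, respectively,
\begin{align*}
|w|&\le C\big(T^{2p}|\ell|^{s-p}+T^{1+\a}|\ell|^{s-1}\big)&&\text{on }\Sigma,\\
|\nabla w|&\le C\big(T^4|\ell|^{s-3}+T^{1+\a}|\ell|^{s-2}\big)&&\text{outside }\Sigma.
\end{align*}
Both $p-s$ and $1-s$ are less than $m$. So \eqref{eq:thin} gives
\[
\omega_T(w)\le Ch^{s+m}T^{-2s-m}\big((T^2/h)^p+T^{1+\a}/h\big).
\]
Because $2p>2s+m>1+\a$, the sum over $h/4\le T\le h^{1/2}$ is at most $C(h^{m/2}+h^{\a-s})\le Ch^{\a-s}$.
\end{proof}

\begin{corollary}\label{cor:forward}
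If $\a$ is admissible, then $\|L(\rho_+^sg)\|_{\cY^\a(\O)}\le C\|g\|_{C^\a(\ov\O)}$.
\end{corollary}

\begin{proof}
Let $\|g\|_{C^\a(\ov\O)}=1$ and $r\le h/2$. Since $|\rho_+^sg|(y)\le C(h+|y-x_0|)^s$, we have for $\vp\in\cT_r(x_0)$
\[
\Big|\int\rho_+^sg\,L\vp\Big|\le Ch^sr^{-2s}+C\int_r^\infty(h+t)^st^{-1-2s}dt\le Ch^sr^{-2s}.
\]
For $\vp\in\cT^0_r(x_0)$, write $g=P+G$, with $P$ the Taylor polynomial at $x_0$. Then apply Proposition \ref{prop:barrier} and \eqref{eq:rem2}.
\end{proof}

\section{A priori estimates up to the boundary}\label{s:apriori}

\begin{proposition}\label{prop:apriori}
Let $\a$ be admissible. There is $C$ such that, for all $\rho\in\cR(A)$, $\mu\in\sS_m$ and $g\in C^\a(\ov\O)$,
\[
\|g\|_{C^\a(\ov\O)}\le C\|L(\rho_+^sg)\|_{\cY^\a(\O)} .
\]
\end{proposition}

\begin{proof}
Otherwise there are $\rho_k,\mu_k,g_k$ with $\|g_k\|_{C^\a(\ov{\O_k})}=1$ such that $L_k((\rho_k)_+^sg_k)$ tends to zero in the norm of $\cY^\a(\O_k)$. Along a subsequence, $\mu_k\to\mu$, $\rho_k\to\rho$ in $C^1_{loc}$, and $g_k\to g$ in $C^j_{loc}$.

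\smallskip
\noindent\textbf{Step 1.} In the limit, $L(\rho_+^sg)=0$ in $\O=\{\rho>0\}$. By Lemma \ref{lem:max}, $g=0$ in $\O$. Points of $\ov{\O_k}$ accumulate only in $\{\rho\ge0\}=\ov\O$, so $\|g_k\|_{C^j(\ov{\O_k})}\to0$. Hence there are $x_k\ne y_k$ in $\O_k$ with
\begin{equation}\label{eq:nondeg}
|\nabla^jg_k(x_k)-\nabla^jg_k(y_k)|\ge\tfrac12r_k^{\a-j},\qquad r_k=|x_k-y_k|\to0 .
\end{equation}
The Taylor polynomial $P_k$ of $g_k$ at $x_k$ tends to zero. Put $W_k=(\rho_k)_+^s(g_k-P_k)$. By Corollary \ref{cor:forward},
\begin{equation}\label{eq:small}
\|L_kW_k\|_{\cY^\a(\O_k)}\to0 .
\end{equation}

\noindent\textbf{Step 2.} Let $\sigma_k=\rho_k(x_k)+r_k$, and define
\[
\ell_k(x)=\frac{\rho_k(x_k+r_kx)}{\sigma_k},\qquad G_k(x)=\frac{(g_k-P_k)(x_k+r_kx)}{r_k^\a},\qquad w_k=(\ell_k)_+^sG_k .
\]
Along a subsequence, $\ell_k$ converges locally uniformly to an affine function $\ell$. If $r_k/\sigma_k\to0$, then $\ell\equiv1$. Otherwise $\rho_k(x_k)\to0$, so $|\nabla\rho_k(x_k)|$ stays away from zero and $\ell$ is nonconstant. Let $H=\{\ell>0\}$. Also $G_k\to G$ in $C^j_{loc}$, where $[G]_{\a;\R^N}<\infty$ and $G$ has zero Taylor polynomial at $0$. The points $0$ and $z_0=\lim(y_k-x_k)/r_k$ belong to $\ov H$, and $\nabla^jG(z_0)\ne0$ by \eqref{eq:nondeg}.

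Let $\vp\in C_c^\infty(H)$ have zero integral. We claim that
\begin{equation}\label{eq:limit}
\lim_{R\to\infty}\int\ell_+^sG\,L^R\vp=0 .
\end{equation}
As $H$ is connected, $\vp$ is a finite sum of functions with zero integral, each supported in a ball $B_\e(z)$ with $B_{4\e}(z)\subset H$. So we may assume that $\vp$ is one of these. With $\vp_k=r_k^{-N}\vp((\cdot-x_k)/r_k)$, we have
\[
\int w_kL_k\vp=\sigma_k^{-s}r_k^{2s-\a}\int W_kL_k\vp_k .
\]
The point $x_k+r_kz$ has distance between $2\e r_k$ and $C\sigma_k$ from $\O_k^c$. Hence the right hand side tends to zero, by \eqref{eq:small}. On the other hand, \eqref{eq:rem1} with center $x_k$ and radius comparable to $r_k$ gives, for large $R$,
\[
\Big|\int w_k(L_k-L_k^R)\vp\Big|\le C_\vp R^{\a-s-\kappa}.
\]
Letting $k\to\infty$, we find $|\int\ell_+^sG\,L^R\vp|\le C_\vp R^{\a-s-\kappa}$. This proves \eqref{eq:limit}.

By Lemma \ref{lem:liou} below, $G$ is a polynomial of degree at most $j$ on $\ov H$. Its Taylor polynomial at $0$ vanishes, so $\nabla^jG(z_0)=0$. This is a contradiction.
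\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{th:iso}]
By Lemma \ref{lem:max}, Corollary \ref{cor:forward} and Proposition \ref{prop:apriori}, only existence and the $H^s$ bound remain. We use the following theorem of Grubb \cite{G1}; see also \cite{AR}. If the domain is bounded and smooth, $\mu$ has a smooth positive even density, and $f$ is smooth up to the boundary, then the $H^s$ solution $u$ is such that $u/d^s$ is smooth up to the boundary.

Let $\|f\|_{\cY^\a(\O)}\le1$, and let $\phi_\e$ be a standard mollifier supported in $B_\e$. Put
\[
\rho_\e=\rho*\phi_\e-9A\e,\qquad \O_\e=\{\rho_\e>0\},\qquad f_\e=f*\phi_\e .
\]
For small $\e$ we have $\rho_\e\in\cR(2A)$, and $\O_\e$ is smooth. Its distance function $d_\e$ satisfies $d_\e+8\e\le d\le C(d_\e+\e)$ on $\ov{\O_\e}$. We claim that $\|f_\e\|_{\cY^\a(\O_\e)}\le C$. Let $\vp\in\cT_r(x)$ with $r\le d_\e(x)/2$.

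If $r\ge\e$, then $\langle f_\e,\vp\rangle$ is an average of the numbers $\langle f,\vp(\cdot-y)\rangle$ with $|y|<\e$. Since $d_\e(x)\le d(x+y)\le Cd_\e(x)$, both bounds in \eqref{eq:Y} follow. If $r<\e$, we apply \eqref{eq:Y} to translates of $\phi_\e$ and $\e\nabla\phi_\e$. Using $(d_\e(x)+\e)^s\le Cd_\e(x)^s(\e/r)^s$, we get on $B_r(x)$
\[
|f_\e|\le Cd_\e(x)^s(\e/r)^s\e^{-2s},\qquad r|\nabla f_\e|\le Cd_\e(x)^s(r/\e)^{1+s-\a}r^{\a-2s}.
\]
As $\a<1+s$, the claim follows.

Next, symmetrize $\mu$, average it over rotations against a smooth approximate identity on $SO(N)$, and add $\e\,d\th$. This gives measures $\mu_\e\to\mu$ in $\sS_m(\lambda,2\Lambda)$ with smooth positive even densities. By Grubb's theorem, the solution for $(\O_\e,\mu_\e,f_\e)$ has the form $u_\e=(\rho_\e)_+^sg_\e$ with $g_\e$ smooth. By Proposition \ref{prop:apriori}, $\|g_\e\|_{C^\a}\le C$. A subsequence of $u_\e$ therefore converges uniformly to $u=\rho_+^sg$, where $\|g\|_{C^\a}\le C$ and $Lu=f$ in $\O$.

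If $f\in L^1(\O)$, testing with $u_\e$ gives $[u_\e]_{H^s}^2\le C\|f\|_{L^1}\|u_\e\|_{L^\infty}$. This bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:schr}]
Let $\mathcal H=\{v\in H^s(\R^N):v=0\text{ in }\O^c\}$ and $X=\{v\in\mathcal H:v/d^s\in C^\a(\ov\O)\}$, with their natural norms. Since $C_c^\infty(\O)$ is dense in $\mathcal H$, so is $X$. As $2s-\a<2s$, \cite[Lemma 2.3]{Fall} shows that for every $\e>0$
\[
\int|V|v^2\le\e[v]^2_{H^s}+C_\e\|v\|_{L^2}^2 .
\]
For $v\in\mathcal H$, let $Kv\in\mathcal H$ be the unique solution of $L(Kv)=Vv$ in $\O$. By the last inequality and Rellich's theorem, $K$ is compact on $\mathcal H$. By \eqref{eq:incl}, for $v\in X$,
\begin{equation}\label{eq:Vv}
\|Vv\|_{\cY^\a}+\|Vv\|_{L^1}\le C\|v/d^s\|_{L^\infty}.
\end{equation}
Hence Theorem \ref{th:iso} and the Arzel\`a--Ascoli theorem show that $K$ is compact on $X$ as well. Theorem \ref{th:iso} also gives $u+Ku\in X$.

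Let $\mathcal N_X\subset\mathcal N_{\mathcal H}$ be the kernels of $I+K$ in the two spaces, and let $\mathcal N^*_X$, $\mathcal N^*_{\mathcal H}$ be the kernels of the adjoints. By density, restriction embeds $\mathcal N^*_{\mathcal H}$ into $\mathcal N^*_X$. The Fredholm alternative gives
\[
\dim\mathcal N_X\le\dim\mathcal N_{\mathcal H}=\dim\mathcal N^*_{\mathcal H}\le\dim\mathcal N^*_X=\dim\mathcal N_X,
\]
so both inclusions are equalities. Thus $u+Ku$ is annihilated by $\mathcal N^*_X$, and so $u+Ku=v+Kv$ for some $v\in X$. Then $u-v\in\mathcal N_{\mathcal H}=\mathcal N_X$, and therefore $u\in X$.

Now Theorem \ref{th:iso} and \eqref{eq:Vv} give $\|u/d^s\|_{C^\a}\le C(\|f\|_{\cY^\a}+\|u/d^s\|_{L^\infty})$. We conclude by the interpolation inequality $\|g\|_{L^\infty}\le\e\|g\|_{C^\a}+C_\e\|d^sg\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loc}]
Assume $\|u\|_{L^\infty}+\|f\|_{\cM_{s-\a}}\le1$. For $\eta\in C_c^\infty(B_1)$, the function $v=\eta u\in H^s(\R^N)$ vanishes outside $\O$ and solves $Lv+Vv=\eta f+F$ in $\O$. Here $\langle F,\vp\rangle=\int uJ\vp$, and
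\begin{align*}
J\vp&=\eta L\vp-L(\eta\vp)\\
&=-\vp L\eta+\int_{S^{N-1}}\int_\R\frac{(\eta(\cdot+t\th)-\eta)(\vp(\cdot+t\th)-\vp)}{|t|^{1+2s}}\,dt\,d\mu .
\end{align*}
The operator $J$ is antisymmetric, and it maps $H^s$ to $L^2$ by the Cauchy--Schwarz inequality. It also maps bounded functions vanishing near $\operatorname{supp}\eta$ to bounded functions. Hence $F=-Ju\in L^1(\O)$.

Fix $\tau$ with $(2s-1)_+<\tau<s$. Let $\vp\in\cT_r(x_0)$, with $r\le h/2$ and $h=d(x_0)$. Since $\|\vp(\cdot+t\th)-\vp\|_{L^1}\le C\min(1,|t|/r)$, we get
\[
|\langle F,\vp\rangle|\le C+C\int_0^{1/4}t^{-2s}\min(1,t/r)\,dt\le Cr^{-\tau}.
\]
So $F\in\cY^{s-\tau}$. Choose $\eta=1$ on $B_{3/4}$. Theorem \ref{th:schr} with the exponent $\min(\a,s-\tau)$ gives $|u|\le Cd^s$ in $B_{3/4}$.

We repeat the argument with $\eta\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$. For $|t|\le1/4$, the integrand in $J\vp$ is now supported in $B_{3/4}\cap B_{r+|t|}(x_0)$, where $|u|\le C(h+|t|)^s$. Therefore
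\[
|\langle F,\vp\rangle|\le C+C\int_0^{1/4}(h+t)^st^{-2s}\min(1,t/r)\,dt\le C+Ch^sr^{-\tau}\le Ch^sr^{-s}.
\]
Thus $F\in\cY^s\subset\cY^\a$, and Theorem \ref{th:schr} gives the estimate.

If $L=(-\Delta)^s_a$, then \cite[Theorem 4.4]{Fall} bounds $u$ near $0$ by $C(\|u\|_{L^2(B_1)}+\|u\|_{\mathcal L^1_s}+\|f\|_{\cM_{s-\a}})$. Multiplying $u$ by a cut-off changes $f$ near $0$ by a function bounded by $C\|u\|_{\mathcal L^1_s}$. After rescaling, the first part applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}
The spaces $C^\a$ decrease with $\a$, so it suffices to treat three cases:
\begin{enumerate}
\item[(a)] $\g\le\a_*$, and $\a$ is slightly larger than $\g$;
\item[(b)] $\g<1$, and either $q>2s+m$ and $\a<\g$ is slightly larger than $\a_*$, or $q=2s+m$ and $\a=\g$;
\item[(c)] $\g\geq1$, and $\a\neq1$ is slightly larger than $s+m/2$.
\end{enumerate}
We choose $\rho\in\cR(A)$ with $\rho=x_N+k(x_1)$ in $B_1$. In cases (a) and (b) we take $k(x_1)=(x_1)_+^{1+\g}$. In case (c) we take $k(x_1)=x_1^2$ and $\rho$ smooth.

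Let $u$ solve $Lu=1$ in $\O$, $u=0$ in $\O^c$. The ball $B_{1/2}(e_N/2)$ lies in $\O$. By \eqref{eq:1D}, $L(\frac14-|x-e_N/2|^2)_+^s$ is constant in this ball. Hence Lemma \ref{lem:max} gives
\begin{equation}\label{eq:hopf}
u(te_N)\ge ct^s\qquad\text{for small }t>0 .
\end{equation}

\noindent\textbf{Case (a).} Take $\mu=d\th$, so that $L$ is a multiple of $(-\Delta)^s$. Suppose that $u/d^s\in C^\a$, and let $P$ be its Taylor polynomial at $0$. Then $P(0)>0$ by \eqref{eq:hopf}. Near $0$ we have $d=\rho(1+O(|x|^{2\g}))$ in $\O$, and so $u=\rho_+^s(P+O(|x|^\a))$. It follows that $w=u-(x_N)_+^sP$ satisfies $|w|\le C|x|^{1+\g}|x_N|^{s-1}$ in $\R^N$, and that
\[
\e^{-s-\g}w(\e x)\to w_0(x)=sP(0)(x_N)_+^{s-1}(x_1)_+^{1+\g}\qquad\text{a.e.\ as }\e\to0 .
\]
Let $\psi\in C_c^\infty(\{x_N>0\})$. Since $Lu$ and $\partial_1P$ are constant, $\int w(\e x)L\partial_1\psi\,dx=0$ for small $\e$. Moreover $|L\partial_1\psi|\le C(1+|x|)^{-N-2s-1}$ and $\g<1+s$, so dominated convergence gives $\int w_0L\partial_1\psi=0$. Thus $\partial_1w_0\in\mathcal L^1_s$ is $s$-harmonic in $\{x_N>0\}$, and hence smooth there. But it is not smooth across $x_1=0$.

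\smallskip
\noindent\textbf{A common reduction for (b) and (c).} Fix a nonzero $\chi\ge0$ in $C_c^\infty(B_{1/4}(e_N-e_1/4))$. Put
\[
\chi_h=h^{-N}\chi(\cdot/h),\qquad \vp_h=h\,\partial_N\chi_h,\qquad x_h=h(e_N-e_1/4).
\]
Then $h\le d(x_h)\le2h$, and $\vp_h$ is a fixed multiple of a function in $\cT^0_{h/4}(x_h)$.

Suppose that $u/d^s\in C^\a(\ov\O)$, so that $g=u/\rho^s\in C^\a(\ov\O)$. We expand $g$ at $x_h$ and use \eqref{eq:rem2}. If $\a>1$, which occurs only when $2s+m\ge2$, we also use Lemma \ref{lem:P1}. This gives
\[
0=\int uL\vp_h=g(x_h)\int\rho_+^sL\vp_h+O(h^{\a-s}).
\]
Since $g(0)>0$ by \eqref{eq:hopf}, we conclude that
\begin{equation}\label{eq:test}
\int\rho_+^s\,L_\mu\vp_h=O(h^{\a-s})\qquad\text{as }h\to0 .
\end{equation}
This condition is linear in $\mu$. So it suffices to find $\mu'\ge0$ with $\mu'(E)\le C|E|^m$ that violates it. Then one of the measures $d\th$ and $d\th+\mu'$ violates it as well.

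\smallskip
\noindent\textbf{Case (b).} Take $\mu'=\th_N^{m-1}1_{\{\th_1>1/2,\ \th_N>0\}}\,d\th$ if $m>0$, and the Dirac mass at $e_1$ if $m=0$. Then $\mu'(E)\le C|E|^m$, and $\mu'\{0\le\th_N\le\tau\}\ge c\tau^m$ for $\tau\le1$. Write $L=L_{\mu'}$.

By \eqref{eq:1D} we may replace $\rho^s_+$ in \eqref{eq:test} by $w=\rho_+^s-(x_N)_+^s$, which vanishes in $B_1\cap\{x_1\le0\}$. By \eqref{eq:far} and \eqref{eq:all},
\[
\int w(L-L^{1/4})\vp_h=O(h^\kappa)=O(h^{\a-s}).
\]
For $x\in\operatorname{supp}\chi_h$ and $\th\in\operatorname{supp}\mu'$, we have $w(x+t\th)=0$ when $-1/4\le t\le0$. With $y=x+t\th$, it follows that
\[
-\int wL^{1/4}\vp_h=sh\int\chi_h(x)\int_{S^{N-1}}\int_0^{1/4}\frac{y_N^{s-1}-(y_N+k(y_1))^{s-1}}{t^{1+2s}}\,dt\,d\mu'\,dx .
\]
The numerator is nonnegative. If $2h\le t\le h^{1/q}$ and $\th_N\le h/t$, then $y_N\asymp h$ and $k(y_1)\asymp t^q$, so the numerator is at least $ch^{s-2}t^q$. Therefore
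\[
-\int wL^{1/4}\vp_h\ge ch^{s+m-1}\int_{2h}^{h^{1/q}}t^{q-1-2s-m}dt\ge c\begin{cases}h^{\a_*-s}&\text{if }q>2s+m,\\ h^{\g-s}|\log h|&\text{if }q=2s+m.\end{cases}
\]
This violates \eqref{eq:test}.

\smallskip
\noindent\textbf{Case (c).} Let $\Gamma_h=\{\th:\th_1\ge\frac12,\ |\th_N|\le\zeta_0\sqrt h\}$, with $\zeta_0$ small. Take $\th\in\Gamma_h$, $x=hy\in\operatorname{supp}\chi_h$ and $t=\sqrt h\,z$ with $|t|\le\frac14$. Then $\rho(x+t\th)=h\Phi(z)$, where
\[
\Phi(z)=y_N+\zeta z+(\sqrt h\,y_1+\th_1z)^2\ge\tfrac12,\qquad\zeta=\th_N/\sqrt h .
\]
Hence $hD_\th^{1/4}(\rho^{s-1})(x)=D^{1/(4\sqrt h)}(\Phi^{s-1})(0)$. As $(h,\zeta)\to0$, this converges, uniformly in $y$ and $\th_1$, to
\[
\int_\R\big(y_N^{s-1}-(y_N+\th_1^2z^2)^{s-1}\big)|z|^{-1-2s}dz\ge c>0 .
\]
Since $\rho_+^s\in C^s(\R^N)$, we also have $\int\rho_+^s(D_\th-D_\th^{1/4})\vp_h=O(h^s)$. Fixing $\zeta_0$ small, we obtain for small $h$ and all $\th\in\Gamma_h$
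\[
-\int\rho_+^sD_\th\vp_h=sh\int\chi_hD_\th^{1/4}(\rho^{s-1})+O(h^s)\ge c .
\]

Let $Z$ be the Banach space of $b\in L^1(S^{N-1})$ with $\|b\|_Z=\sup_{|E|>0}|E|^{-m}\int_E|b|<\infty$. The function $|\Gamma_h|^{m-1}1_{\Gamma_h}$ has norm at most $1$. So the bounded linear functional
\[
b\mapsto h^{s-\a}\int\rho_+^sL_{b\,d\th}\vp_h
\]
has norm at least $ch^{s-\a}|\Gamma_h|^m\ge ch^{s+m/2-\a}$, which tends to infinity as $h\to0$. By the Banach--Steinhaus theorem, some $b\in Z$ violates \eqref{eq:test}. Then so does $b_+\,d\th$ or $b_-\,d\th$. This completes the proof. \qed

\section{Appendix: A Liouville theorem}\label{s:liou}

We use the following results of Ros-Oton and Serra \cite[Theorems 2.1 and 4.1]{RS2}. Let $\mu\in\sS_0$, and let $v$ be continuous with $|v|\le C(1+|x|)^\beta$ for some $\beta<2s$. If $Lv=0$ in $\R^N$, then $v$ is a polynomial of degree at most $\beta$. If $Lv=0$ in $\{x_N>0\}$ and $v=0$ elsewhere, then $v$ is a multiple of $(x_N)_+^s$. The reduction to one dimension below follows the idea of \cite{RS2,RS4}.

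\begin{lemma}\label{lem:liou}
Let $\mu\in\sS_m$ and $0<\a\le s+m/2$, with $\a\ne1$. Let $\ell$ be either the constant $1$ or a nonconstant affine function, and put $H=\{\ell>0\}$. Suppose that $[G]_{\a;\R^N}<\infty$, and that \eqref{eq:limit} holds for all $\vp\in C_c^\infty(H)$ with zero integral. Then $G$ coincides in $H$ with a polynomial of degree at most $j$.
\end{lemma}

\begin{proof}
Let $y\cdot\nabla\ell=0$ and $v=\ell_+^s(G(\cdot+y)-G)$. The difference $G(\cdot+y)-G$ grows at most with the power $(\a-1)_+<s$. Taking $\vp=\psi(\cdot-y)-\psi$ in \eqref{eq:limit}, we find that $Lv=0$ in $H$. By the quoted theorems, $G(\cdot+y)-G$ equals a constant $K(y)$ in $H$. The function $K$ is continuous and additive, hence linear, and it vanishes if $\a<1$. This settles the case $H=\R^N$.

In the other case we may assume $\ell=x_N$. Then $G=P+G_0(x_N)$ in $H$, where $\deg P\le j$ and $|G_0(t)|\le Ct^\a$. By Lemma \ref{lem:model}, $w(x_N)=(x_N)_+^sG_0(x_N)$ also satisfies \eqref{eq:limit}. Take $\vp=\zeta(x_1,\dots,x_{N-1})\psi'(x_N)$, with $\int\zeta=1$ and $\psi\in C_c^\infty(0,\infty)$. Then
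\[
\int_{\R^N}wL^R\vp=\int_{S^{N-1}}|\th_N|^{2s}\Big(\int_\R wD^{R|\th_N|}\psi'\Big)d\mu .
\]
We have $|w|\le C|t|^{s+\a}$ and $\a<1+s$. Since $\psi'$ has zero integral, it follows that $\int w(D-D^R)\psi'=O(R^{\a-s-1})+O(R^{-2s})$ as $R\to\infty$. So dominated convergence and \eqref{eq:class} give
\[
\int_\R wD\psi'=0\qquad\text{for all }\psi\in C_c^\infty(0,\infty).
\]

This identity is invariant under dilations. It therefore also holds for $\widetilde w(t)=\int w(\tau t)\chi(\tau)\,d\tau$, for any $\chi\in C_c^\infty(0,\infty)$. The function $\widetilde w$ is smooth on $(0,\infty)$, with $|\widetilde w^{(i)}(t)|\le C_it^{s+\a-i}$. Integrating by parts, we see that $v=\widetilde w^{(j+1)}$ solves $Dv=0$ on $(0,\infty)$. It vanishes for $t<0$, and $|v|\le Ct^{s-1+\a-j}$ for $t>0$.

Let $b=t_+^{s-1}+t_+^s$. Since $0<\a-j<1$, the ratio $v/b$ tends to zero at $0$ and at $\infty$. Suppose that it has a positive maximum $M$, attained at $t_0$. Then $Mb-v$ is nonnegative, is not identically zero, and vanishes at $t_0$. Hence $D(Mb-v)(t_0)<0$, which contradicts \eqref{eq:1D}. The same applies to $-v$, so $v=0$. Thus $\widetilde w$ is a polynomial of degree at most $j$ on $(0,\infty)$ that is $O(t^{s+\a})$ at $0$, and so $\widetilde w=0$. As $\chi$ was arbitrary, $G_0=0$.
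\end{proof}

\end{document}
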